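\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\rp}{\mathbb{R}\mathrm P}
\newcommand{\Hy}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}

\begin{document}

\title{An entropy--volume inequality for convex projective manifolds}
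\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a closed convex projective $n$-manifold that also carries a hyperbolic metric, and let $h$ be the entropy of its Hilbert metric. We show that the Hilbert volume of $Y$ is at least $\big((n-1)^2(h+1)/(nh^2)\big)^{n/2}$ times its hyperbolic volume, with equality only if the projective structure is hyperbolic. In particular, hyperbolic structures are the only minimizers of $h^{n/2}\vol$. We prove the inequality for the smaller Blaschke volume, and show that for this volume the exponent $n/2$ cannot be raised to $n/2+1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\rp^n$ be open, convex and bounded in an affine chart, and let $\Gamma$ be a discrete group of projective transformations acting freely on $\Omega$. The quotient $Y=\Omega/\Gamma$ is a \emph{convex projective manifold}. We do not assume strict convexity. The \emph{Hilbert metric} $F_\Omega$ is a Finsler metric on $Y$, and its Busemann--Hausdorff volume $\vol(Y,F_\Omega)$ is the \emph{Hilbert volume}. When $Y$ is closed, the exponential growth rate $h=h(F_\Omega)$ of the volume of balls in $\Omega$ is the \emph{entropy} of $Y$. If $\Omega$ is an ellipsoid, then $F_\Omega$ is hyperbolic and $h=n-1$.

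In every dimension there are closed hyperbolic manifolds that carry other convex projective structures as well \cite{JM}. Entropy tells them apart.

\begin{theorem}[\cite{Cra}; \cite{Tho,BMZ} without strict convexity]\label{thm:crampon}
A closed convex projective $n$-manifold has $h\le n-1$, with equality if and only if $\Omega$ is an ellipsoid.
\end{theorem}

In low dimensions the entropy can even tend to zero \cite{Nie}. We ask how much volume a loss of entropy must cost. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Y=\Omega/\Gamma$ be a closed convex projective manifold of dimension $n\ge2$ and entropy $h$, and suppose that $Y$ carries a hyperbolic metric $g_0$. Then
\begin{equation}\label{eqn:main}
\frac{\vol(Y,F_\Omega)}{\vol(Y,g_0)}\ \ge\ \left(\frac{(n-1)^2(h+1)}{n\,h^2}\right)^{n/2},
\end{equation}
with equality if and only if $\Omega$ is an ellipsoid.
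\end{theorem}

Since $h\le n-1$, the right side is at least $((n-1)/h)^{n/2}$. This gives the next corollary.

\begin{corollary}\label{cor:half}
Under the same hypotheses,
\[ h^{n/2}\vol(Y,F_\Omega)\ge (n-1)^{n/2}\vol(Y,g_0), \]
with equality if and only if $\Omega$ is an ellipsoid. If $\vol(Y,F_\Omega)\le(1+\eps)\vol(Y,g_0)$, then $h\ge n-1-2\eps$.
\end{corollary}

These statements go back to the work of Besson, Courtois and Gallot \cite{BCG95,BCG96}. Write $\ent(Y,F)=h(F)^n\vol(Y,F)$ for the \emph{normalized entropy}. They proved that hyperbolic metrics minimize it among Riemannian metrics, and conjectured the same among Finsler metrics. Boland and Newberger \cite{BN} obtained a Finsler version with a correction factor. Adeboye, Bray and Constantine adapted it to Hilbert metrics.

\begin{theorem}[\cite{ABC}]\label{thm:ABC}
If $Y$ is as in Theorem~\ref{thm:main} and $n\ge3$, then
\[ N(F_\Omega)\ent(Y,F_\Omega)\ge\ent(Y,g_0). \]
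\end{theorem}

The \emph{eccentricity} $N(F_\Omega)\ge1$ measures the largest deviation of $F_\Omega$ from a Riemannian metric. In \cite{ABC} it is bounded by an unspecified function of $n$. It follows that the ratio in \eqref{eqn:main} has a positive lower bound, and tends to infinity as $h\to0$. See \cite{BC,Sav} for extensions. The authors of \cite{ABC} conjecture that $N(F_\Omega)$ can be omitted. Theorem~\ref{thm:main} replaces it by a function of the entropy alone, equal to $1$ at $h=n-1$.

\begin{corollary}\label{cor:ent}
If $Y$ is as in Theorem~\ref{thm:main}, then
\[ \ent(Y,F_\Omega)\ge\Big(\frac{h+1}{n}\Big)^{n/2}\ent(Y,g_0). \]
In particular, if $n\ge3$ and $h\ge n-2$, then $\ent(Y,F_\Omega)>\frac12\ent(Y,g_0)$.
\end{corollary}

The condition $h\ge n-2$ holds for every structure obtained by bending, however large the bending parameter, because the bending hypersurface stays totally geodesic and hyperbolic.

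\begin{remark}
We do not prove the conjecture of \cite{ABC}. It is Corollary~\ref{cor:half} with the exponent $n$ in place of $n/2$. Theorem~\ref{thm:sharp} below shows that it is false for the volume through which our proof passes.
\end{remark}

That volume is the volume of the \emph{Blaschke metric} $g_B$, the Riemannian metric of the affine sphere over $\Omega$. It never exceeds the Hilbert volume (Proposition~\ref{prop:hilbert}). For $n\ge3$, Theorem~\ref{thm:main} follows from a rigidity theorem in which $Y$ need not carry a hyperbolic metric.

\begin{theorem}\label{thm:rigidity}
Let $Y=\Omega/\Gamma$ be a closed oriented convex projective manifold of dimension $n\ge3$, whose Hilbert metric has entropy $h$. Let $f\colon Y\to X$ be a continuous map of nonzero degree to a closed oriented hyperbolic $n$-manifold $(X,g_0)$. Then
\[ |\deg f|\vol(X,g_0)\le\left(\frac{n\,h^2}{(n-1)^2(h+1)}\right)^{n/2}\vol(Y,g_B). \]
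Equality holds if and only if $\Omega$ is an ellipsoid and $f$ is homotopic to a Riemannian covering.
\end{theorem}

The closest earlier result is the inequality $\vol(Y,g_B)\ge\vol(Y,g_0)$, which follows from \cite{BCG95} and the bound $\Ric\ge-(n-1)g_B$; see \cite[Theorem 9.6]{Fox}. It does not involve $h$. The dependence on $h$ in Theorem~\ref{thm:rigidity} is close to the best possible.

\begin{theorem}\label{thm:sharp}
Let $Y_t$ be a smooth family of convex projective structures on a closed manifold of dimension $n\ge2$, with entropies $h_t$. Suppose that $Y_0$ is hyperbolic and that the cubic form of the affine sphere has nonzero derivative at $t=0$, as it does for bending. Then
\[ \lim_{t\to0}\ \frac{\log\big(\vol(Y_t,g_B)/\vol(Y_0,g_B)\big)}{\log\big((n-1)/h_t\big)}=\frac n2+\frac{n}{n+1}. \]
\end{theorem}

Thus the largest $\sigma$ for which hyperbolic structures always minimize $h^\sigma\vol(Y,g_B)$ lies in $[\frac n2,\frac n2+1)$.

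As in \cite{BCG95,ABC}, we map $Y$ to $X$ by taking barycenters of a family of probability measures. The Jacobian of this map is bounded by the volume element of the Fisher information of the family. The eccentricity appears when one compares the Fisher information with $F_\Omega$ point by point, and we make no such comparison. Instead we construct a family whose Fisher information is bounded by the derivative of an equivariant map from $\Omega$ to the dual domain. Only the total volume of that derivative is estimated, by a calibration of the kind introduced by Kim, McCann and Warren \cite{KMW} for optimal transport. The calibration also answers a question of Fox \cite[Introduction]{Fox}, who settled the cases $n\le2$.

\begin{theorem}\label{thm:fox}
Let $\Omega/\Gamma$ be a closed convex projective manifold. Consider the smooth, locally strongly convex hypersurfaces that bound $\Gamma$-invariant convex subsets of the cone over $\Omega$. Among them, the affine spheres are the only maximizers of the centroaffine volume of the quotient.
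\end{theorem}

\subsection*{Outline of the paper}
Section~\ref{sec:pre} collects background on cones and on the Hilbert and Blaschke metrics. Section~\ref{sec:calib} contains the calibration, the proof of Theorem~\ref{thm:fox}, and the comparison of Hilbert and Blaschke volumes. Theorem~\ref{thm:rigidity} is proved in Section~\ref{sec:rig}. In Section~\ref{sec:last} we deduce Theorem~\ref{thm:main}, treating surfaces by a separate argument, and prove Theorem~\ref{thm:sharp}.

\section{Hilbert Geometry}\label{sec:pre}

From now on $Y=\Omega/\Gamma$ is closed.

\subsection{Cones}\label{sec:cones}
Let $V=\R^{n+1}$, and give $V$ and $V^*$ dual determinants. Let $C\subset V$ be an open convex cone over $\Omega$. We lift $\Gamma$ to a subgroup of $\mathrm{SL}^\pm(V)$ preserving $C$, and let it act on $V^*$ so as to preserve the pairing. The dual cone is
\[ C^*=\{y\in V^*:\langle y,x\rangle>0\text{ for all }x\in\overline C\setminus\{0\}\}, \]
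and $\Omega^*$ is its projectivization. Put
\[ \theta(x)=\frac1{n+1}\log\int_{C^*}e^{-\langle y,x\rangle}dy,\qquad
\theta^*(y)=\frac1{n+1}\log\int_{C}e^{-\langle y,x\rangle}dx. \]
By \cite{Vin}, $\theta$ is smooth and $\Gamma$-invariant, has positive definite Hessian, tends to $+\infty$ at $\partial C$, and satisfies $\theta(tx)=\theta(x)-\log t$. The same holds for $\theta^*$. Moreover $-d\theta\colon C\to C^*$ is an equivariant diffeomorphism, so $Y^*=\Omega^*/\Gamma$ is a closed manifold.

For $x,x'\in C$ let $M(x/x')=\inf\{t:tx'-x\in C\}$. The Hilbert distance is given by Birkhoff's formula \cite{LN},
\[ d_\Omega(x,x')=\tfrac12\log\big(M(x/x')\,M(x'/x)\big). \]
Fix $o\in C$ and $o^*\in C^*$. Since $Y$ is closed, $h$ is the exponential growth rate of the number $\mathcal N(R)$ of $\gamma\in\Gamma$ with $d_\Omega(o,\gamma o)\le R$. The function $\mathcal N(R+2\operatorname{diam}Y)$ is submultiplicative, so it is at least $e^{hR}$. Hence $\sum_\gamma e^{-s\,d_\Omega(o,\gamma o)}$ is finite for $s>h$ and tends to infinity as $s\downarrow h$. For $\gamma\in\Gamma$ set
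\[ \alpha_\gamma(x)=\langle\gamma o^*,x\rangle,\qquad \beta_\gamma(y)=\langle y,\gamma o\rangle. \]

\begin{lemma}\label{lem:series}
The ratio of $\alpha_\gamma(x)\beta_\gamma(y)$ to $e^{2d_\Omega(o,\gamma o)}$ is bounded above and below by positive constants, uniformly in $\gamma$ and locally uniformly on $C\times C^*$. For $s>h$, the series $\sum_\gamma(\alpha_\gamma(x)\beta_\gamma(y))^{-s/2}$ converges absolutely and locally uniformly, together with all its derivatives.
\end{lemma}

\begin{proof}
Let $(x,y)$ range over a compact set, and let $c$ denote positive constants depending only on that set. For $x'\in C$ we have $\langle y,x'\rangle\ge c|x'|$, $|x'|\ge cM(x'/o)$ and $M(x'/o)\langle y,o\rangle\ge\langle y,x'\rangle$. So $\beta_\gamma(y)$ is comparable to $M(\gamma o/o)$. Likewise $\alpha_\gamma(o)=\langle o^*,\gamma^{-1}o\rangle$ is comparable to $M(o/\gamma o)$. Since $x-co$ and $o-cx$ lie in $C$, so is $\alpha_\gamma(x)$. This proves the first claim.

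For unit vectors $v$ we have $x\pm cv\in C$, so $|\alpha_\gamma(v)|\le\alpha_\gamma(x)/c$. The same holds for $\beta_\gamma$. Each derivative of a term of the series is therefore bounded by a constant times that term.
\end{proof}

\subsection{Hilbert volume}\label{sec:vol}
A \emph{density} on $C$ is a positive continuous $\Gamma$-invariant function $\rho$, homogeneous of degree $-(n+1)$. It defines a measure on $\Omega$ and on $Y$, whose value on $v_1,\dots,v_n\in V/\R x$ is $\rho(x)|\det(x,v_1,\dots,v_n)|$. We write $\int_Y\rho$ for its total mass. Densities on $C^*$ are defined in the same way.

Let $x\in C$ and $y\in C^*$ satisfy $\langle y,x\rangle=1$. The spaces $\ker y\subset V$ and $\ker x\subset V^*$ are dual to each other. They carry the dual Lebesgue measures $|\det(x,\cdot)|$ and $|\det(y,\cdot)|$, which we denote by $|\cdot|$. Put
\[ D=\{v\in\ker y:x+v\in C\},\qquad D^*=\{\xi\in\ker x:y+\xi\in C^*\}. \]
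Then $-D^*$ is the interior of the polar body of $D$. If $\|\cdot\|$ is the gauge of $D$, the Hilbert norm at $x$ is $\frac12(\|v\|+\|-v\|)$. Let $U\subset\ker y$ be its unit ball, and let $\omega_n$ be the volume of the Euclidean unit ball. The Hilbert volume is given by the density
\[ \rho_H(x)=\omega_n/|U|. \]

\subsection{The Blaschke metric}\label{sec:blaschke}
Call a function $\chi$ on $C$ \emph{admissible} if it is smooth, positive, $\Gamma$-invariant and homogeneous of degree one, and $-D^2\chi$ is positive definite on the tangent spaces of $\{\chi=1\}$. This form is the \emph{centroaffine metric} of the hypersurface $\{\chi=1\}$. An admissible function is concave, and
\begin{equation}\label{eqn:concave}
\chi(x)\le d\chi_{x'}(x),\quad\text{with equality only if }x\in\R x'.
\end{equation}

By the theorem of Cheng and Yau \cite{CY,Lof}, there is a unique admissible function $\psi$ whose centroaffine metric has volume element $|\det(x,\cdot)|$. The hypersurface $\Sigma=\{\psi=1\}$ and its homothetic images are the \emph{affine spheres}. The centroaffine metric of $\Sigma$ is the Blaschke metric $g_B$, and its volume is given by the density $\rho_B=\psi^{-(n+1)}$. If $\Omega$ is an ellipsoid, $g_B$ is the hyperbolic metric.

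\section{Proof of Theorem \ref{thm:fox} and comparison of volumes}\label{sec:calib}

\begin{definition}
A \emph{duality} is a smooth $\Gamma$-equivariant map $\eta\colon C\to C^*$ such that $\eta(tx)=\eta(x)/t$ for $t>0$, $\langle\eta(x),x\rangle=1$, and the quadratic form
\[ q_\eta(v)=-\langle d\eta_x(v),v\rangle \]
is positive definite on $\ker\eta(x)$.
\end{definition}

Identifying $\ker\eta(x)$ with the tangent space of $\Omega$, we regard $q_\eta$ as a Riemannian metric on $Y$. We do not require $\eta$ to be a gradient.

If $\chi$ is admissible, then $d\log\chi$ is a duality, and its metric is the centroaffine metric. Indeed, $d\log\chi$ takes values in $\overline{C^*}$ by \eqref{eqn:concave}. It is an open map because $D^2\log\chi$ is negative definite, so its values lie in $C^*$. We write $\eta_B=d\log\psi$.

The next lemma is a projective form of the calibration in \cite{KMW}.

\begin{lemma}\label{lem:calib}
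Every duality $\eta$ is a diffeomorphism. Suppose that $\rho$ and $\rho^*$ are densities on $C$ and $C^*$ with $\rho(x)\rho^*(y)\ge1$ whenever $\langle y,x\rangle=1$. Then
\[ \vol(Y,q_\eta)^2\le\int_Y\rho\ \int_{Y^*}\rho^*. \]
If equality holds, then $\rho(x)\rho^*(\eta(x))=1$ for all $x$.
\end{lemma}

\begin{proof}
Take a basis $v_1,\dots,v_n$ of $\ker\eta(x)$ with $\det(x,v_1,\dots,v_n)=1$, and put $J_{ij}=-\langle d\eta_x(v_i),v_j\rangle$. Differentiating $\langle\eta(x),x\rangle=1$ gives $d\eta_x(v_i)\in\ker x$. Hence
\[ |\det(\eta(x),d\eta_x(v_1),\dots,d\eta_x(v_n))|=|\det J|. \]
The symmetric part of $J$ is the matrix $q$ of $q_\eta$. So $q^{-1/2}Jq^{-1/2}$ is the identity plus an antisymmetric matrix, and $\det J\ge\det q>0$.

Thus $\eta$ induces a local diffeomorphism $Y\to Y^*$, which is a covering because $Y$ is compact. Its lift $\Omega\to\Omega^*$ is a covering of a simply connected space, hence an equivariant diffeomorphism. So $\eta$ and the map $Y\to Y^*$ are diffeomorphisms. Finally,
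\[ \sqrt{\det q}\le\sqrt{\rho(x)}\ \sqrt{\rho^*(\eta(x))\det J}, \]
and $\rho^*(\eta(x))\det J$ is the pullback of $\rho^*$ to $Y$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:max}
Every duality $\eta$ satisfies $\vol(Y,q_\eta)\le\vol(Y,g_B)$, with equality only for $\eta=\eta_B$.
\end{proposition}

\begin{proof}
Define a density on $C^*$ by $\rho_B^*(\eta_B(x'))=\psi(x')^{n+1}$. At points of $\Sigma$, the matrix $J$ of $\eta_B$ is symmetric and has determinant $1$. So $\rho_B^*$ pulls back to $\rho_B$, and both have mass $\vol(Y,g_B)$. If $y=\eta_B(x')$ and $\langle y,x\rangle=1$, then \eqref{eqn:concave} gives $\psi(x)\le\psi(x')$, with equality only if $x=x'$. That is, $\rho_B(x)\rho_B^*(y)\ge1$, with equality only if $y=\eta_B(x)$. Now apply Lemma~\ref{lem:calib}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fox}]
The hypersurfaces in question are the sets $\{\chi=1\}$ with $\chi$ admissible. Apply Proposition~\ref{prop:max} to $\eta=d\log\chi$. Equality holds exactly when $\chi/\psi$ is constant.
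\end{proof}

\begin{proposition}\label{prop:hilbert}
We have $\vol(Y,g_B)\le\vol(Y,F_\Omega)$.
\end{proposition}

\begin{proof}
In the notation of Section~\ref{sec:vol}, put $\kappa(x)=|D^*|/\omega_n$ and $\kappa^*(y)=|D|/\omega_n$. These are densities, since $|D^*|$ is the integral of $\langle\cdot,x\rangle^{-(n+1)}$ over $\Omega^*$ and $|D|$ is the integral of $\langle y,\cdot\rangle^{-(n+1)}$ over $\Omega$. By Fubini's theorem, $\omega_n\int_Y\kappa$ and $\omega_n\int_{Y^*}\kappa^*$ both equal the integral of $\langle y,x\rangle^{-(n+1)}$ over $(\Omega\times\Omega^*)/\Gamma$. (This is Faifman's duality for Funk volume; see \cite{FVW}.)

By convexity of $t\mapsto t^{-n}$,
\[ |U|=\frac1n\int_{S^{n-1}}\Big(\frac{\|v\|+\|-v\|}2\Big)^{-n}dv\le\frac1n\int_{S^{n-1}}\|v\|^{-n}dv=|D|. \]
So $\rho_H(x)\kappa^*(y)\ge1$ whenever $\langle y,x\rangle=1$. Next, the polar body of $U$ is the closure of $\frac12(D^*-D^*)$. The Brunn--Minkowski and Blaschke--Santal\'o inequalities \cite{Sch} give $|D^*|\le|U^\circ|\le\omega_n^2/|U|$, that is, $\kappa\le\rho_H$. Lemma~\ref{lem:calib}, applied to $\eta_B$, now yields
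\[ \vol(Y,g_B)^2\le\int_Y\rho_H\int_{Y^*}\kappa^*=\int_Y\rho_H\int_Y\kappa\le\Big(\int_Y\rho_H\Big)^2.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:rigidity}}\label{sec:rig}

\subsection{A family of measures}\label{sec:family}
Fix $s>h$ and $\eps>0$, and put $p=s/2$ and $m=p+\eps$. On $C\times C^*$ define
\[ Z(x,y)=\sum_{\gamma\in\Gamma}\big(\alpha_\gamma(x)\beta_\gamma(y)\big)^{-p},\qquad
W(x,y)=\log Z(x,y)+\eps\,\theta(x)+\eps\,\theta^*(y). \]
By Lemma~\ref{lem:series}, $W$ is smooth. It is invariant under the diagonal action of $\Gamma$, and multiplying either variable by $t$ changes it by $-m\log t$. A sum of log-convex functions is log-convex, so $W$ has positive definite Hessian.

For $x\in C$, restrict $W(x,\cdot)$ to the bounded convex set $\{y\in C^*:\langle y,x\rangle=1\}$. On this set $\log Z$ is bounded below, as one term of the series shows, and $\theta^*$ tends to $+\infty$ at the boundary. So there is a unique minimizer $y(x)$. By Lagrange multipliers and Euler's identity, it is characterized by
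\begin{equation}\label{eqn:gauge}
\partial_yW(x,y(x))=-m\,x.
\end{equation}
The map $x\mapsto y(x)$ is smooth by the implicit function theorem. By uniqueness it is equivariant and $y(tx)=y(x)/t$.

Define probability measures on $\Gamma$ by
\[ \mu_x(\gamma)=\frac{\big(\alpha_\gamma(x)\beta_\gamma(y(x))\big)^{-p}}{Z(x,y(x))}. \]
They depend only on the point of $\Omega$ below $x$, and $\mu_{\gamma'x}(\gamma'\gamma)=\mu_x(\gamma)$. We write $\E$, $\Var$ and $\Cov$ for expectation, variance and covariance with respect to $\mu_x$. The \emph{Fisher information}
\[ I_x(v)=\sum_{\gamma}\mu_x(\gamma)\,\big(\partial_v\log\mu_x(\gamma)\big)^2 \]
is a positive semidefinite quadratic form on the tangent spaces of $Y$. Let $\vol(Y,I)$ be the integral of its volume element. Up to a factor $2^n$, this is the volume of the map $x\mapsto\sqrt{\mu_x}$ into the unit sphere of $\ell^2(\Gamma)$, as considered in \cite{BCG91,BCG95}.

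It is classical that the Hessian of the logarithm of a partition function contains the Fisher information. The purpose of \eqref{eqn:gauge} is to make this Hessian the metric of a duality.

\begin{proposition}\label{prop:fisher}
There is a duality $\eta$ with $I\le\frac{s(s+2\eps)}{s+1}\,q_\eta$. Consequently
\[ \vol(Y,I)\le\Big(\frac{s(s+2\eps)}{s+1}\Big)^{n/2}\vol(Y,g_B). \]
\end{proposition}

\begin{proof}
Put
\[ z(x)=-\frac1m\,\partial_xW(x,y(x))=\frac pm\sum_\gamma\mu_x(\gamma)\frac{\gamma o^*}{\alpha_\gamma(x)}-\frac\eps m\,d\theta_x,
\qquad \eta=\frac{y+z}2. \]
Then $z(x)\in C^*$ and $\langle z(x),x\rangle=1$. The map $\eta$ is smooth, equivariant and homogeneous of degree $-1$, and $\langle\eta(x),x\rangle=1$.

Let $v\in V$ and $\dot y=dy_x(v)$. We compute the Hessian of $W$ at $(x,y(x))$ in the direction $(v,\dot y)$ in two ways. Along the graph of $y$, the differential of $W$ is $-m\,(z(x),x)$. Differentiating this gives
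\[ D^2W\big((v,\dot y),(v,\dot y)\big)=-m\langle dz_x(v),v\rangle-m\langle\dot y,v\rangle=(s+2\eps)\,q_\eta(v). \]
In particular $q_\eta$ is positive definite, and $\eta$ is a duality.

For the second computation, introduce the random variables
\[ a(\gamma)=\frac{\alpha_\gamma(v)}{\alpha_\gamma(x)},\qquad b(\gamma)=\frac{\beta_\gamma(\dot y)}{\beta_\gamma(y(x))}. \]
The logarithm of a term of $Z$ has first derivative $-p(a+b)$ and second derivative $p(a^2+b^2)$ in the direction $(v,\dot y)$. Hence $I(v)=p^2\Var(a+b)$, and the Hessian of $\log Z$ is
\[ p^2\Var(a+b)+p\,\E[a^2+b^2]. \]
Now use $a^2+b^2=\frac12(a+b)^2+\frac12(a-b)^2$ and $\frac p2\Var(a+b)=I(v)/s$. We obtain
\begin{equation}\label{eqn:key}
(s+2\eps)\,q_\eta(v)=\frac{s+1}s\,I(v)+R(v),
\end{equation}
where
\begin{equation}\label{eqn:R}
R(v)=\frac p2\big(\E[a+b]\big)^2+\frac p2\,\E\big[(a-b)^2\big]+\eps D^2\theta(v,v)+\eps D^2\theta^*(\dot y,\dot y).
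\end{equation}
Every term of $R$ is nonnegative, which proves the first claim. The second follows from Proposition~\ref{prop:max}.
\end{proof}

\subsection{The natural map and its Jacobian}\label{sec:natural}
This step is the barycenter method of \cite{BCG95,BCG96}. We quote the following inequality, which is where $n\ge3$ is needed.

\begin{lemma}[{\cite[Appendice B]{BCG95}}]\label{lem:BCG}
If $n\ge3$ and $H$ is a positive definite symmetric $n\times n$ matrix of trace $1$, then
\[ \frac{(\det H)^{1/2}}{\det(\Id-H)}\le\Big(\frac{\sqrt n}{n-1}\Big)^n. \]
\end{lemma}

Let $\Gamma$ act on $\Hy^n$ through $f_*\colon\Gamma\to\pi_1X$, and fix $P_0\in\Hy^n$. Let $\lambda^\gamma$ be the visual probability measure on $\partial\Hy^n$ seen from $\gamma P_0$, and put $\lambda_x=\sum_\gamma\mu_x(\gamma)\lambda^\gamma$. For $P\in\Hy^n$ and $\xi\in\partial\Hy^n$, let $e(P,\xi)$ be the unit vector at $P$ pointing to $\xi$. Since $\lambda_x$ has no atoms, there is a unique point $\Phi(x)\in\Hy^n$, its barycenter, with
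\begin{equation}\label{eqn:bar}
\int e(\Phi(x),\xi)\,d\lambda_x(\xi)=0;
\end{equation}
see \cite[Appendice A]{BCG95}. The map $\Phi$ is equivariant. As $X$ is aspherical, it descends to a map $Y\to X$ homotopic to $f$.

Let $H=\int e\otimes e\,d\lambda_x$, an endomorphism of $T_{\Phi(x)}\Hy^n$. It has trace $1$, and it is positive definite because $\lambda_x$ has full support. The covariant derivative of $e(\cdot,\xi)$ is $-(\Id-e\otimes e)$. So the derivative of the integral in \eqref{eqn:bar} with respect to the point of $\Hy^n$ is the invertible map $-(\Id-H)$, and $\Phi$ is smooth. Differentiating \eqref{eqn:bar} and pairing with $v'\in T_{\Phi(x)}\Hy^n$ gives
\begin{align*}
\langle(\Id-H)\,d\Phi(v),v'\rangle&=\sum_\gamma\mu_x(\gamma)\,\partial_v\log\mu_x(\gamma)\int\langle e,v'\rangle\,d\lambda^\gamma\\
&\le I(v)^{1/2}\langle Hv',v'\rangle^{1/2},
\end{align*}
by the Cauchy--Schwarz inequality. Thus $|H^{-1/2}(\Id-H)\,d\Phi(v)|^2\le I(v)$. Take determinants, apply Lemma~\ref{lem:BCG} and integrate over $Y$. The result is
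\begin{equation}\label{eqn:degree}
|\deg f|\vol(X,g_0)\le\Big(\frac{n}{(n-1)^2}\Big)^{n/2}\vol(Y,I).
\end{equation}
Combining this with Proposition~\ref{prop:fisher}, and letting $s\to h$ and $\eps\to0$, proves the inequality in Theorem~\ref{thm:rigidity}. It also shows that $h>0$.

\subsection{Rigidity}
Suppose that equality holds in Theorem~\ref{thm:rigidity}. We show that $h\ge n-1$. All limits below are taken as $s\downarrow h$ and $\eps\downarrow0$.

By \eqref{eqn:degree} and Proposition~\ref{prop:max}, $\vol(Y,I)\ge(h^2/(h+1))^{n/2}\vol(Y,q_\eta)$. So for each $s$ and $\eps$ there is a point $x$ at which
\[ \det I\ge\Big(\frac{h^2}{h+1}\Big)^n\det q_\eta\quad\text{on }\ker\eta(x). \]
Choose a basis $v_1,\dots,v_n$ of $\ker\eta(x)$ that is orthonormal for $I$. In this basis, \eqref{eqn:key} gives
\[ \det\Big(\frac{s+1}s\Id+R\Big)\le\Big(\frac{(s+2\eps)(h+1)}{h^2}\Big)^n\longrightarrow\Big(\frac{h+1}h\Big)^n. \]
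Since $R\ge0$, it follows that $R(v_i)\to0$.

Let $\dot y_i,a_i,b_i$ be associated with $v_i$ as in the proof of Proposition~\ref{prop:fisher}. We have $\Cov(a_i+b_i,a_j+b_j)=\delta_{ij}/p^2$. By \eqref{eqn:R}, for $1\le i,j\le n$,
\[ \E a_i,\ \E b_i\to0,\qquad \E[a_ib_j],\ \E[b_ib_j]\to\frac{\delta_{ij}}{h^2},\qquad \eps D^2\theta^*(\dot y_i,\dot y_i)\to0. \]
Complete the basis with $v_0=x$. For this vector $\dot y_0=-y(x)$, $a_0=1$, $b_0=-1$ and $D^2\theta^*(\dot y_0,\dot y_0)=1$. For $0\le i,j\le n$ put
\[ T_{ij}=\E[a_ib_j],\qquad L_{ij}=\langle\dot y_j,v_i\rangle. \]
Differentiating \eqref{eqn:gauge} in the direction $v_i$ and pairing with $\dot y_j$ gives
\[ -mL_{ij}=p^2\Cov(a_i+b_i,b_j)+p\,\E[b_ib_j]+\eps D^2\theta^*(\dot y_i,\dot y_j). \]
The last term tends to $0$ by the Cauchy--Schwarz inequality. Therefore
\[ T\to\operatorname{diag}\Big(-1,\frac1{h^2},\dots,\frac1{h^2}\Big),\qquad
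L\to-\operatorname{diag}\Big(1,\frac{h+1}{h^2},\dots,\frac{h+1}{h^2}\Big). \]
In particular $L$ is eventually invertible. The coordinates of $\gamma o/\beta_\gamma(y(x))$ in the basis $(v_i)$ are then $\sum_jb_j(\gamma)(L^{-1})_{ji}$. Pairing this vector with $\gamma o^*/\alpha_\gamma(x)$ and taking expectations, we find
\[ 0<\E\Big[\frac{\langle o^*,o\rangle}{\alpha_\gamma(x)\beta_\gamma(y(x))}\Big]=\tr(TL^{-1})\longrightarrow1-\frac n{h+1}. \]
Hence $h\ge n-1$, and $\Omega$ is an ellipsoid by Theorem~\ref{thm:crampon}.

Now $Y$ is hyperbolic and has volume $|\deg f|\vol(X,g_0)$. By the theorem of Gromov and Thurston \cite[Theorem 6.4]{Thu}, $f$ is homotopic to a Riemannian covering. Conversely, equality clearly holds for such coverings. This completes the proof of Theorem~\ref{thm:rigidity}.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n\ge3$]
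After passing to a double cover, we may assume that $Y$ is orientable. Apply Theorem~\ref{thm:rigidity} to the identity map, and then Proposition~\ref{prop:hilbert}. Equality in \eqref{eqn:main} forces equality in Theorem~\ref{thm:rigidity}, so $\Omega$ is an ellipsoid. The converse follows from Mostow rigidity.
\end{proof}

The remaining arguments use the structure equations of the affine sphere \cite{NS,Lof}. Write $g=g_B$, let $\nabla$ be its Levi-Civita connection, and identify vectors with covectors by means of $g$. Let $\nu=d\psi\colon\Sigma\to C^*$ be the conormal map, so that $g=-\langle d\nu,dx\rangle$. The \emph{cubic form} $A$ is the difference between the affine connection of $\Sigma$ and $\nabla$. It is a symmetric, trace-free, divergence-free $3$-tensor, and
\begin{equation}\label{eqn:gauss}
\Ric(v,v)=-(n-1)|v|^2+|A(v)|^2.
\end{equation}
Here $A(v)$ and $A(v,v')$ denote contractions of $A$.

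Let $\zeta\in\overline C$ and $\zeta^*\in\overline{C^*}$ be nonzero. The positive functions $\alpha=\langle\zeta^*,x\rangle$ and $\beta=\langle\nu,\zeta\rangle$ on $\Sigma$ satisfy $\nabla^2\alpha=\alpha g+A(d\alpha)$ and $\nabla^2\beta=\beta g-A(d\beta)$. Put
\[ u=\tfrac12\,d\log(\alpha\beta),\qquad w=\tfrac12\,d\log(\alpha/\beta). \]
Then
\begin{equation}\label{eqn:uw}
\nabla u=g-u\otimes u-w\otimes w+A(w),\qquad \nabla w=-u\otimes w-w\otimes u+A(u).
\end{equation}
The decomposition $\zeta=\beta x-\nabla\beta$ gives $\langle\zeta^*,\zeta\rangle=\alpha\beta-g(d\alpha,d\beta)$, that is,
\begin{equation}\label{eqn:norms}
|u|^2-|w|^2=1-\frac{\langle\zeta^*,\zeta\rangle}{\alpha\beta}\le1.
\end{equation}

\subsection{Surfaces}
In dimension $2$ we obtain a slightly better function of $h$. The proof uses a conformal change of metric, an idea due to Katok \cite{Kat}.

\begin{theorem}\label{thm:surface}
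If $Y$ is a closed convex projective surface with $\chi(Y)<0$, then
\[ 2\pi|\chi(Y)|\le\frac{3h^2}{h+2}\,\vol(Y,g_B). \]
\end{theorem}

\begin{proof}
Fix $s>h$. On $\Sigma$ put $B_\gamma=\frac12\log(\alpha_\gamma(x)\beta_\gamma(\nu(x)))$ and $Z=\sum_\gamma e^{-sB_\gamma}$. Let $I$ be the Fisher information of the measures $\mu_x(\gamma)=e^{-sB_\gamma(x)}/Z(x)$. Then $\tr I\le s^2\,\E|dB_\gamma|^2$. By \eqref{eqn:uw} and \eqref{eqn:norms}, $\Delta B_\gamma\le3-2|dB_\gamma|^2$. Hence
\[ \Delta\log Z=\tr I-s\,\E[\Delta B_\gamma]\ge\frac{s+2}s\tr I-3s. \]
The function $Z$ descends to $Y$, so
\[ \int_Y\tr I\le\frac{3s^2}{s+2}\vol(Y,g_B). \]

Let $g_0$ be the hyperbolic metric conformal to $g_B$, and consider $\phi(x)=\sqrt{\mu_x(1)}$ on $\Sigma$. Since $\mu_x(\gamma)=\phi(\gamma^{-1}x)^2$, the integral of $\phi^2$ with respect to $g_0$ is $\vol(Y,g_0)=2\pi|\chi(Y)|$. The Dirichlet integral of $\phi$ is conformally invariant and equals $\frac14\int_Y\tr I$. The bottom of the spectrum of $\Hy^2$ is $\frac14$, so $2\pi|\chi(Y)|\le\int_Y\tr I$. Let $s\to h$.
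\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=2$]
Since $h\le1$, we have $\frac{h+2}3\ge\frac{h+1}2$, with equality only for $h=1$. Combine Theorem~\ref{thm:surface} with Proposition~\ref{prop:hilbert}, Theorem~\ref{thm:crampon} and the Gauss--Bonnet formula.
\end{proof}

\subsection{Deformations of a hyperbolic structure}
We now prove Theorem~\ref{thm:sharp}. A smooth family is one whose developing maps depend smoothly on $t$. At $t=0$ the equation defining $\psi$ has the invertible linearization $\Delta-2(n+1)$. By the implicit function theorem, $g_t$ and $A_t$ are smooth in $t$. So $A_t=t\dot A+O(t^2)$, where $\dot A\ne0$ by hypothesis. Let $\bar a>0$ be the average of $|\dot A|^2$ over $Y_0$.

To see that bending satisfies the hypothesis, note that the flat connection on $TY\oplus\R$ is the sum of $A_t$ and a connection preserving the form $g_t\oplus(-1)$. So $\dot A$ represents the component of the infinitesimal deformation in $H^1(\Gamma,\mathfrak{sl}_{n+1}/\mathfrak{so}_{n,1})$. For bending this component is nonzero \cite{JM}.

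\begin{lemma}\label{lem:volexp}
We have $\vol(Y,g_t)/\vol(Y,g_0)=1+\dfrac{\bar a\,t^2}{2(n-1)}+O(t^3)$.
\end{lemma}

\begin{proof}
Let $\mathcal S(g)=\int_Y(\Scal+(n-1)(n-2))$. Its gradient is
\[ -\Ric+\tfrac12\big(\Scal+(n-1)(n-2)\big)g, \]
which is $O(t^2)$ at $g_t$ by \eqref{eqn:gauss}. So $\mathcal S(g_t)=\mathcal S(g_0)+O(t^3)$. On the other hand, \eqref{eqn:gauss} gives $\mathcal S(g_t)=\int_Y|A_t|^2-2(n-1)\vol(Y,g_t)$.
\end{proof}

\begin{lemma}\label{lem:entexp}
We have $n-1-h_t=\dfrac{(n+1)\,\bar a\,t^2}{n(n+3)}+o(t^2)$.
\end{lemma}

\begin{proof}
Fix $t$ for the moment, and write $h=h_t$ and $\delta=n-1-h$. As $\zeta$ and $\zeta^*$ vary, the triples $(x,u,w)$ fill a compact subset of $T^*Y\oplus T^*Y$. Let $K$ be the compact subset coming from pairs with $\langle\zeta^*,\zeta\rangle=0$. On $K$ we have $|u|^2=1+|w|^2$. Put $c=g(u,w)$. By \eqref{eqn:uw},
\begin{equation}\label{eqn:dw}
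\tfrac12\nabla_u|w|^2=-|u|^2|w|^2-c^2+A(u,u,w).
\end{equation}
At a maximum of $|w|$ on $K$ the left side vanishes. Hence $|w|\le\sup|A|=O(t)$ on $K$.

\emph{Step 1: a Patterson--Sullivan measure.} Take $\zeta=o$, $\zeta^*=o^*$ and $s>h$. By Lemma~\ref{lem:series}, the measure $(\alpha\beta)^{-s/2}d\!\vol_g$ on $\Sigma$ is finite, and its mass tends to infinity as $s\downarrow h$. Normalize it, push it forward by $(x,u,w)$, and let $\tau_t$ be a weak limit as $s\downarrow h$. Since $\alpha\beta\to\infty$ at infinity, \eqref{eqn:norms} shows that $\tau_t$ is supported on $K$. We write $[\,\cdot\,]$ for integration against $\tau_t$.

Let $\Xi(x,u,w)\in T_xY$ be smooth, and compute its divergence by the chain rule and \eqref{eqn:uw}. On the complete manifold $\Sigma$, both $\Xi$ and $\dv\Xi$ are bounded, so we may integrate by parts. In the limit,
\begin{equation}\label{eqn:parts}
[\dv\Xi-h\,g(u,\Xi)]=0.
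\end{equation}

\emph{Step 2: identities.} On $K$ we have $\dv u-h|u|^2=\delta-(h+2)|w|^2$. So the choice $\Xi=u$ gives
\begin{equation}\label{eqn:delta}
\delta=(h+2)[|w|^2]=O(t^2).
\end{equation}
By \eqref{eqn:uw}, $dc=-2cu+A(u,u)+O(t^3)$ on $K$. We apply \eqref{eqn:parts} to the four fields $|w|^2u$, $c^2u$, $A(u,w)$ and $cA(u,u)$. Using \eqref{eqn:uw}, \eqref{eqn:dw} and the fact that $A$ is trace-free and divergence-free, we obtain, up to errors $O(t^4)$,
\begin{align*}
[|w|^2]+[c^2]&=[A(u,u,w)], & 2[c^2]&=[cA(u,u,u)],\\
(h+3)[A(u,u,w)]&=[|A(u)|^2], & (h+4)[cA(u,u,u)]&=[|A(u,u)|^2].
\end{align*}
Therefore
\begin{equation}\label{eqn:w}
[|w|^2]=\frac{[|A(u)|^2]}{n+2}-\frac{[|A(u,u)|^2]}{2(n+3)}+O(t^4).
\end{equation}

\emph{Step 3: the limit $t\to0$.} Let $\tau$ be a weak limit of $\tau_t$. It is carried by the set $\{w=0,\ |u|=1\}$, the unit cotangent bundle of $Y_0$. It satisfies \eqref{eqn:parts} with $h=n-1$ and $\nabla u=g_0-u\otimes u$. Lift $\tau$ to $\Hy^n\times\partial\Hy^n$, where $u$ is the differential of the Busemann function $B_\xi$. Then \eqref{eqn:parts} says that $e^{(n-1)B_\xi}\tau$ annihilates all divergences in the first variable. So it is the product of hyperbolic volume with a measure on $\partial\Hy^n$. By $\Gamma$-invariance, that measure defines a conformal density of dimension $n-1$. For a cocompact lattice, such a density is a multiple of the visual one \cite{Sul}. Thus $\tau$ is the Liouville measure.

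The averages of $|\dot A(u)|^2$ and $|\dot A(u,u)|^2$ over the unit sphere are $|\dot A|^2/n$ and $2|\dot A|^2/(n(n+2))$. So \eqref{eqn:w} gives
\[ \lim_{t\to0}\frac{[|w|^2]}{t^2}=\frac{\bar a}{n(n+2)}\Big(1-\frac1{n+3}\Big)=\frac{\bar a}{n(n+3)}, \]
and the lemma follows from \eqref{eqn:delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemmas~\ref{lem:volexp} and~\ref{lem:entexp}, the limit equals
\[ \frac{\bar a}{2(n-1)}\cdot\frac{(n-1)\,n(n+3)}{(n+1)\,\bar a}=\frac{n(n+3)}{2(n+1)}=\frac n2+\frac n{n+1}.\qedhere \]
\end{proof}

\begin{remark}
For $n=2$ this limit is $5/3$, so Theorem~\ref{thm:surface} is optimal to first order at $h=1$. For $n\ge3$, Theorem~\ref{thm:rigidity} gives the lower bound $(n+1)/2$, which differs from the limit by less than $1/2$.
\end{remark}

\begin{thebibliography}{KMW10}

\bibitem[ABC19]{ABC}
I.~Adeboye, H.~Bray and D.~Constantine, \emph{Entropy rigidity and Hilbert volume}, Discrete Contin. Dyn. Syst. \textbf{39} (2019); arXiv:1708.03983.

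\bibitem[BC21]{BC}
H.~Bray and D.~Constantine, \emph{Entropy rigidity for finite volume strictly convex projective manifolds}, Geom. Dedicata \textbf{214} (2021); arXiv:2006.13619.

\bibitem[BCG91]{BCG91}
G.~Besson, G.~Courtois and S.~Gallot, \emph{Volume et entropie minimale des espaces localement sym\'etriques}, Invent. Math. \textbf{103} (1991), 417--445.

\bibitem[BCG95]{BCG95}
G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

\bibitem[BCG96]{BCG96}
G.~Besson, G.~Courtois and S.~Gallot, \emph{Minimal entropy and Mostow's rigidity theorems}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 623--649.

\bibitem[BMZ17]{BMZ}
T.~Barthelm\'e, L.~Marquis and A.~Zimmer, \emph{Entropy rigidity of Hilbert and Riemannian metrics}, Int. Math. Res. Not. (2017); arXiv:1508.07474.

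\bibitem[BN01]{BN}
J.~Boland and F.~Newberger, \emph{Minimal entropy rigidity for Finsler manifolds of negative flag curvature}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 13--23.

\bibitem[Cra09]{Cra}
M.~Crampon, \emph{Entropies of strictly convex projective manifolds}, J. Mod. Dyn. \textbf{3} (2009), 511--547.

\bibitem[CY77]{CY}
S.-Y.~Cheng and S.-T.~Yau, \emph{On the regularity of the Monge--Amp\`ere equation $\det(\partial^2u/\partial x_i\partial x_j)=F(x,u)$}, Comm. Pure Appl. Math. \textbf{30} (1977), 41--68.

\bibitem[Fox26]{Fox}
D.~J.~F.~Fox, \emph{Covolume products of invariant convex bodies and hyperbolic affine spheres}, arXiv:2611.36372.

\bibitem[FVW23]{FVW}
D.~Faifman, C.~Vernicos and C.~Walsh, \emph{Volume growth of Funk geometry and the flags of polytopes}, preprint, 2023.

\bibitem[JM87]{JM}
D.~Johnson and J.~J.~Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987, 48--106.

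\bibitem[Kat82]{Kat}
A.~Katok, \emph{Entropy and closed geodesics}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 339--367.

\bibitem[KMW10]{KMW}
Y.-H.~Kim, R.~J.~McCann and M.~Warren, \emph{Pseudo-Riemannian geometry calibrates optimal transportation}, Math. Res. Lett. \textbf{17} (2010); arXiv:0907.4962.

\bibitem[LN12]{LN}
B.~Lemmens and R.~Nussbaum, \emph{Nonlinear Perron--Frobenius theory}, Cambridge Univ. Press, 2012.

\bibitem[Lof10]{Lof}
J.~Loftin, \emph{Survey on affine spheres}, Handbook of geometric analysis, No.~2, Int. Press, 2010, 161--191.

\bibitem[Nie15]{Nie}
X.~Nie, \emph{On the Hilbert geometry of simplicial Tits sets}, Ann. Inst. Fourier \textbf{65} (2015), 1005--1030.

\bibitem[NS94]{NS}
K.~Nomizu and T.~Sasaki, \emph{Affine differential geometry}, Cambridge Univ. Press, 1994.

\bibitem[Sav20]{Sav}
A.~Savini, \emph{Entropy rigidity for foliations by strictly convex projective manifolds}, arXiv:2010.04991.

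\bibitem[Sch14]{Sch}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem[Sul79]{Sul}
D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES \textbf{50} (1979), 171--202.

\bibitem[Tho17]{Tho}
N.~Tholozan, \emph{Volume entropy of Hilbert metrics and length spectrum of Hitchin representations into $\mathrm{PSL}(3,\R)$}, Duke Math. J. \textbf{166} (2017); arXiv:1506.04640.

\bibitem[Thu80]{Thu}
W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\bibitem[Vin63]{Vin}
\`E.~B.~Vinberg, \emph{The theory of homogeneous convex cones}, Trudy Moskov. Mat. Ob\v s\v c. \textbf{12} (1963), 303--358.

\end{thebibliography}

\end{document}
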